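\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\bk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
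\newcommand{\ft}{\mathfrak{t}}
\newcommand{\pgl}{\mathfrak{pgl}}
\newcommand{\grs}{\mathfrak{g}^{\mathrm{rs}}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Automorphisms and deformations of Hessenberg divisors]{Automorphisms and deformations of Hessenberg divisors: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Brosnan, Escobar, Hong, Lee, Lee, Mellit and Sommers on a regular semisimple Hessenberg divisor $X\subset G/B$. For $G$ simple of rank $r$, not of type $A_1$ or $A_2$, their main theorem says that $\Aut^\circ X$ is a maximal torus, that $\coh^1(X,TX)$ has dimension $r-1$ and is the image of the Kodaira--Spencer map, and that $\coh^i(X,TX)=0$ for $i\geq2$. We derive the vanishing behind it from the Cauchy--Schwarz inequality, uniformly in all types but $C_2$, where the Euler sequence of $\PP^3$ is used instead.

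Their description of isomorphisms and automorphisms in type $A$ follows from one birational contraction of $X$ onto a generalized flag variety. This argument applies to every group of rank at least $3$ that is not of type $C$. We also recover the companion results in $G/P$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s.intro}

Let $G$ be a simple adjoint group of rank $r$ over an algebraically closed field $\bk$ of characteristic $0$. Choose a maximal torus and a Borel subgroup $T\subset B\subset G$, with Lie algebras $\ft\subset\fb\subset\fg$. We take the roots of $\fb$ to be negative, and write $\Phi^+$, $\Delta$ and $\theta$ for the positive roots, the simple roots and the highest root. The flag variety $\cB=G/B$ is identified with the variety of Borel subgroups of $G$.

Call $M\subset\Phi^+$ a \emph{Hessenberg subset} if $H_M:=\fb\oplus\bigoplus_{\beta\in M}\fg_\beta$ is $B$-stable. For $s\in\fg$, the \emph{Hessenberg variety} $\cB(M,s)$ of De Mari, Procesi and Shayman~\cite{DPS} is the zero scheme of the section $gB\mapsto[g,\Ad(g^{-1})s]$ of $G\times^B(\fg/H_M)$. Our subject is the divisor
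\[
X(s):=\cB(\Phi^+-\{\theta\},s),
\]
for $s$ in the set $\grs$ of regular semisimple elements. It is smooth, and the maximal torus $T(s):=Z_G(s)$ acts on it. We denote the Lie algebra of this torus by $\ft(s)$.

Flag varieties are rigid~\cite{Bott,Dem}. Brosnan, Escobar, Hong, Lee, Lee, Mellit and Sommers~\cite{BEHLLMS} discovered that the divisors $X(s)$ are not, and determined their deformations in all types and their isomorphisms in type $A$. The purpose of this paper is to prove these results more simply. No statement of~\cite{BEHLLMS} is assumed. The three classical theorems on which the proofs rest are stated in Subsection~\ref{ss.classical}.

\subsection{Deformations in types \texorpdfstring{$A$--$G$}{A-G}}
The main theorem is \cite[Theorem~1.13]{BEHLLMS}, together with the description of $\Aut^\circ X(s)$ that accompanies it.

\begin{theorem}\label{t.def}
Suppose that $G$ is not of type $A_1$ or $A_2$. Let $s\in\grs$ and $X=X(s)$. Then
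\[
\coh^i(X,TX)\cong
\begin{cases}
\ft(s)&\text{if }i=0;\\
\ft(s)/\bk s&\text{if }i=1;\\
0&\text{if }i\geq2.
\end{cases}
\]
In particular, the first two groups have dimensions $r$ and $r-1$. The Kodaira--Spencer map $\fg\to\coh^1(X,TX)$, obtained by varying $s$, is surjective, and $\Aut^\circ X=T(s)$.
\end{theorem}

As in \cite[Section~5]{BEHLLMS}, the normal sequence reduces the theorem to the vanishing of $\coh^*(\cB,T\cB\otimes\cO(-X))$. Two proofs of that vanishing are given there. One classifies the roots $\alpha$ for which $\alpha-\theta+\rho$ is regular, where $\rho$ is half the sum of the positive roots, by means of a list from Akhiezer's book, a lemma of Macdonald and tables for each type. The other computes the cohomology of twists of all symmetric powers of $T\cB$.

From the first proof we keep the step of replacing $\fg/\fb$ by $\fb$. We then observe that, outside type $C_2$, every weight that remains to be examined is \emph{shorter than} $\rho$, and so cannot be regular. No classification of regular weights is needed. Comparing lengths with $|\rho|$ is a classical device, prominent in Kostant's work~\cite{Kos}; the point is that here it suffices.

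\subsection{Isomorphisms and automorphisms}
The group $\Aut G$ acts on $\fg$ and on $\cB$.

\begin{theorem}\label{t.iso}
Suppose that $r\geq3$ and that $G$ is not of type $C$. For $s,s'\in\grs$, restriction to $X(s)$ is a bijection
\[
\{\sigma\in\Aut G:\sigma(s)\in\bk^\times s'\}\lra\operatorname{Isom}(X(s),X(s')).
\]
\end{theorem}

For $G=\PGL_n$, represent $s$ by a matrix with distinct eigenvalues. Then $X(s)$ consists of the complete flags $F_\bullet$ in $\bk^n$ with $sF_1\subset F_{n-1}$. Declare an eigenbasis of $s$ to be orthonormal, and let $\iota$ be the involution $g\mapsto(g^t)^{-1}$, which sends a flag to its orthogonal flag. Let $H(s)$ be the group of $g\in\GL_n$ such that $gsg^{-1}=as+b$ for some $a\in\bk^\times$ and $b\in\bk$. Theorem~\ref{t.iso} specializes to \cite[Theorems~1.2(1) and~1.5(1)]{BEHLLMS}.

\begin{corollary}\label{c.A}
Let $G=\PGL_n$ with $n\geq4$, and let $s,s'$ be regular semisimple. Then $X(s)\cong X(s')$ exactly when $s'$ is conjugate to $as+b$ for some $a\in\bk^\times$ and $b\in\bk$. Moreover, $\Aut X(s)=(H(s)/\mathbb G_m)\rtimes\langle\iota\rangle$.
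\end{corollary}

The proof in \cite[Sections~2 and~3]{BEHLLMS} recognizes two line bundles by their Hilbert polynomials, descends to the variety $Y(s)$ defined below, and then solves a lifting problem by studying flag bundles and $\operatorname{Ext}$ groups. We contract $X(s)$ in a different direction. In type $A$, forgetting $F_1$ maps $X(s)$ \emph{birationally} onto a partial flag variety. The automorphisms of the target are known, and there is no lifting problem.

The closest precedent is the work of Benedetti and Manivel~\cite{BM} on hyperplane sections of generalized Grassmannians. They map a variety of linear spaces in the section birationally onto a homogeneous space and apply Demazure's theorem. In type $A$, blowup relations among Hessenberg varieties, of the kind we use, were studied by Kiem and Lee~\cite{KL}. Masuda, Sato and Zeng~\cite{MSZ} have recently computed $\Aut^\circ$ in type $A$ in every codimension, by a method that does not address deformations.

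\subsection{Generalized Hessenberg varieties}
Let $P\supset B$ be the parabolic subgroup attached to the simple roots orthogonal to $\theta$, and put $\cP=G/P$. Then $X(s)$ is the preimage of a smooth divisor $Y(s)\subset\cP$. For completeness, we also prove \cite[Theorems~1.15, 1.2(2) and~1.5(2)]{BEHLLMS}. They play no part in the proofs of Theorems~\ref{t.def} and~\ref{t.iso}.

In type $A$, a \emph{M\"obius transform} of $s$ means a matrix $(as+b)(cs+d)^{-1}$ with $ad-bc\neq0$ and $cs+d$ invertible. Let $K(s)$ be the set of $g\in\GL_n$ for which $gsg^{-1}$ is a M\"obius transform of $s$.

\begin{theorem}\label{t.Y}
Let $G$ be as in Theorem~\ref{t.def}, let $s,s'\in\grs$, and put $Y=Y(s)$.
\begin{enumerate}
\item The Kodaira--Spencer map $\fg\to\coh^1(Y,TY)$ is surjective, $\coh^i(Y,TY)=0$ for $i\geq2$, and
\[
\bigl(h^0(TY),h^1(TY)\bigr)=
\begin{cases}
(r,\ r-2)&\text{in type }A_r;\\
(r(2r-1),\ 0)&\text{in type }C_r;\\
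(r,\ r-1)&\text{otherwise.}
\end{cases}
\]
\item In type $A$, we have $Y(s)\cong Y(s')$ exactly when $s'$ is conjugate to a M\"obius transform of $s$, and $\Aut Y\cong(K(s)/\mathbb G_m)\rtimes\langle\iota\rangle$.
\end{enumerate}
\end{theorem}

Here $Y$ is a hyperplane section of the adjoint variety. Automorphisms and deformations of such sections were studied earlier in~\cite{BM,BP}.

\subsection{Overview of the paper}
Section~\ref{s.def} contains the whole proof of Theorem~\ref{t.def}. Section~\ref{s.iso} proves Theorem~\ref{t.iso} and Corollary~\ref{c.A}, and uses nothing from Section~\ref{s.def} beyond Subsection~\ref{ss.classical}. Theorem~\ref{t.Y} is proved in Section~\ref{s.Y}.

\section{Deformations in arbitrary types}\label{s.def}

In this section $G$ is not of type $A_1$ or $A_2$. Here and below, $B_2$ is counted as $C_2$, and simple roots are numbered as in~\cite{Bou}.

\subsection{Notation and classical results}\label{ss.classical}
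Fix a Weyl group invariant inner product $(\ ,\ )$ on the weights. The line bundles on $\cB$ are the bundles $\cL(\lambda)$ attached to the weights $\lambda$ of the simply connected cover of $G$. For a $B$-module $E$, put $\underline E=G\times^BE$, so that $T\cB=\underline{\fg/\fb}$. We abbreviate $\mathcal F\otimes\cL(\lambda)$ to $\mathcal F(\lambda)$.

A sheaf is \emph{acyclic} if its cohomology vanishes in every degree, including $0$. Since $B$ is solvable, $\underline E(\lambda)$ is filtered by the line bundles $\cL(\mu+\lambda)$, with $\mu$ a weight of $E$. It is therefore acyclic if all of these are.

\begin{theorem}[Borel--Weil--Bott~\cite{Bott}]\label{t.bwb}
If $\lambda+\rho$ is singular, that is, orthogonal to some root, then $\cL(\lambda)$ is acyclic. If $\lambda$ is dominant, then $\cL(\lambda)$ is globally generated and has no higher cohomology, and $\coh^0(\cB,\cL(\lambda))$ is irreducible of highest weight $\lambda$.
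\end{theorem}

\begin{theorem}[Demazure~\cite{Dem}]\label{t.dem}
Let $Q\subsetneq G$ be a parabolic subgroup. Then $T(G/Q)$ has no higher cohomology. Moreover, $\Aut^\circ(G/Q)=G$ and $\coh^0(G/Q,T(G/Q))=\fg$, unless $Q$ is a maximal parabolic subgroup obtained by omitting $\alpha_r$ in type $B_r$, or $\alpha_1$ in type $C_r$ or $G_2$.
\end{theorem}

\begin{theorem}[De Mari--Procesi--Shayman~\cite{DPS}]\label{t.dps}
For $s\in\grs$, the scheme $\cB(M,s)$ is nonempty and smooth of pure codimension $|\Phi^+-M|$. It is connected if $\Delta\subset M$.
\end{theorem}

Put $H:=H_{\Phi^+-\{\theta\}}$, the unique $B$-stable hyperplane in $\fg$. Let $f_s$ be the section of $\underline{\fg/H}=\cL(\theta)$ that defines $X(s)$. The map
\begin{equation}\label{e.sections}
\fg\lra\coh^0(\cB,\cL(\theta)),\qquad s\mapsto f_s,
\end{equation}
is a nonzero map of irreducible $G$-modules, hence an isomorphism.

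\subsection{Short weights and vanishing}
For a weight $\lambda$, set
\[
q(\lambda):=|\rho-\lambda|^2-|\rho|^2=|\lambda|^2-2(\rho,\lambda).
\]
For $\beta\in\Phi^+$, the integer $\langle\rho,\beta^\vee\rangle$ is the height of the coroot $\beta^\vee$. Thus
\begin{equation}\label{e.root}
q(\beta)=|\beta|^2\bigl(1-\langle\rho,\beta^\vee\rangle\bigr)\leq0,
\end{equation}
with equality only if $\beta$ is simple.

\begin{lemma}\label{l.short}
If $q(\lambda)<0$, then $\cL(-\lambda)$ is acyclic.
\end{lemma}

\begin{proof}
A nonsingular weight is conjugate under the Weyl group to $\rho+\mu$ with $\mu$ dominant, and $|\rho+\mu|\geq|\rho|$ because $(\rho,\mu)\geq0$. So $\rho-\lambda$ is singular, and Theorem~\ref{t.bwb} applies.
\end{proof}

\begin{proposition}\label{p.van}
The bundle $T\cB(-\theta)$ is acyclic.
\end{proposition}

\begin{proof}
Suppose first that $G$ is not of type $C_2$. In view of the exact sequence
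\[
0\lra\underline\fb(-\theta)\lra\fg\otimes\cL(-\theta)\lra T\cB(-\theta)\lra0
\]
and Lemma~\ref{l.short}, it is enough to show that $q(\theta+\beta)<0$ for all $\beta\in\Phi^+\cup\{0\}$.

The coroot $\theta^\vee$ has height at least $3$: it involves all $r$ simple coroots, and in type $G_2$ it equals $\alpha_1^\vee+2\alpha_2^\vee$. So \eqref{e.root} gives $q(\theta)\leq-2|\theta|^2$, and
\[
q(\theta+\beta)=q(\theta)+q(\beta)+2(\theta,\beta)\leq q(\beta)+2\bigl((\theta,\beta)-|\theta|^2\bigr).
\]
Both terms on the right are at most $0$, the first by \eqref{e.root} and the second by the Cauchy--Schwarz inequality, as $|\beta|\leq|\theta|$. The first is negative if $\beta=\theta$, and the second is negative if $\beta\neq\theta$.

In type $C_2$, we have $\theta=2e_1$, $\alpha_2=2e_2$ and $\rho=2e_1+e_2$. The $\PP^1$-bundle $\pi\colon\cB\to\PP^3$ has relative tangent bundle $\cL(\alpha_2)$, and $\cL(\theta)=\pi^*\cO(2)$. This gives
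\[
0\lra\cL(\alpha_2-\theta)\lra T\cB(-\theta)\lra\pi^*\bigl(T\PP^3(-2)\bigr)\lra0.
\]
The left term is acyclic since $\alpha_2-\theta+\rho=3e_2$ is orthogonal to $\theta$. The right term is acyclic by the Euler sequence $0\to\cO(-2)\to\cO(-1)^{\oplus4}\to T\PP^3(-2)\to0$.
\end{proof}

\subsection{The normal sequence}\label{ss.normal}

\begin{proof}[Proof of Theorem~\ref{t.def}]
Let $\cN=\cL(\theta)|_X$ be the normal bundle of $X$, and consider
\[
0\to T\cB(-\theta)\to T\cB\to T\cB|_X\to0,\qquad
0\to\cO_\cB\xrightarrow{f_s}\cL(\theta)\to\cN\to0.
\]
By Proposition~\ref{p.van}, Theorems~\ref{t.bwb} and~\ref{t.dem}, and \eqref{e.sections}, the bundles $T\cB|_X$ and $\cN$ have no higher cohomology, and their spaces of sections are $\fg$ and $\fg/\bk s$. The sequence $0\to TX\to T\cB|_X\to\cN\to0$ now gives $\coh^i(X,TX)=0$ for $i\geq2$, as well as an exact sequence
\[
0\lra\coh^0(X,TX)\lra\fg\xrightarrow{\ \nu\ }\fg/\bk s\xrightarrow{\ \delta\ }\coh^1(X,TX)\lra0.
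\]
The map $\nu$ differentiates $f_s$ along the vector field defined by $x\in\fg$. Since \eqref{e.sections} is equivariant, $\nu(x)=[s,x]\bmod\bk s$. As $s$ is semisimple, $\fg=\ft(s)\oplus[s,\fg]$, where $\ft(s)=\ker\ad(s)$ contains $s$. Hence $\nu$ has kernel $\ft(s)$ and cokernel $\ft(s)/\bk s$.

For $y\in\fg$, the first order deformation $X(s+\varepsilon y)$ has equation $f_s+\varepsilon f_y$. Its Kodaira--Spencer class is therefore $\delta(y)$, up to sign. So the Kodaira--Spencer map is surjective.

Finally, conjugate $s$ into $\ft$. The tangent space of $X$ at the $T$-fixed point $B$ is $H/\fb$. Its weights include the simple roots, which generate the character group of $T$. So $T$ acts faithfully on $X$. Since $\Aut^\circ X$ is connected of dimension $h^0(TX)=r$, it equals $T$.
\end{proof}

\begin{remark}
Type $A_2$ has to be excluded. There $X(s)$ is the blowup of $\PP^2$ at the three eigenlines of $s$, the rigid del Pezzo surface of degree $6$.
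\end{remark}

\section{Isomorphisms and automorphisms}\label{s.iso}

In this section $r\geq3$ and $G$ is not of type $C$. We fix $s\in\grs$ and write $X=X(s)$. This variety is smooth and irreducible by Theorem~\ref{t.dps}.

\subsection{Lines and a birational contraction}\label{ss.lines}
For $\alpha\in\Delta$, let $\omega_\alpha$ be the corresponding fundamental weight, and let $P_\alpha$ be the parabolic subgroup with Lie algebra $\fb\oplus\fg_\alpha$. The fibers of the $\PP^1$-bundle
\[
\pi_\alpha\colon\cB\lra\cP_\alpha:=G/P_\alpha
\]
will be called \emph{$\alpha$-lines}. The bundle $\cL(\lambda)$ has degree $\langle\lambda,\alpha^\vee\rangle$ on an $\alpha$-line, and $\cL(\rho-\omega_\alpha)$ is the pullback of an ample line bundle on $\cP_\alpha$.

The root $\theta$ equals $\omega_{\alpha_1}+\omega_{\alpha_r}$ in type $A_r$, and is a fundamental weight in the other types under consideration. So $\Delta=\Delta_0\sqcup\Delta_1$, where
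\[
\Delta_j:=\{\alpha\in\Delta:\langle\theta,\alpha^\vee\rangle=j\}.
\]
The set $\Delta_1$ is nonempty, and no two of its elements are adjacent in the Dynkin diagram. If $\beta\in\Delta_0$, then $\cL(\theta)$ is trivial on $\beta$-lines, so every $\beta$-line that meets $X$ lies in $X$.

If $\alpha\in\Delta_1$, then the $\alpha$-string through $\theta$ is $\{\theta,\theta-\alpha\}$, and $\theta$ is the only root higher than $\theta-\alpha$. Hence $M_\alpha:=\Phi^+-\{\theta,\theta-\alpha\}$ is a Hessenberg subset, the space $H_\alpha:=H_{M_\alpha}$ is $P_\alpha$-stable, and $\fg/H_\alpha$ is an irreducible $P_\alpha$-module of dimension $2$. In particular, $H_\alpha$ is the largest $P_\alpha$-stable subspace of $H$.

\begin{lemma}\label{l.D}
Let $\alpha\in\Delta_1$, and let $D=D_\alpha(s)$ be the union of the $\alpha$-lines contained in $X$.
\begin{enumerate}
\item The set $D$ is a prime divisor of $X$, and $\cO_X(D)\cong\cL(\theta-\alpha)|_X$.
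\item The map $\pi_\alpha$ restricts to an isomorphism $X-D\to\cP_\alpha-\pi_\alpha(D)$.
\item If $\beta\in\Delta$ is adjacent to $\alpha$, then $X$ is the union of the $\beta$-lines meeting $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The line $gP_\alpha/B$ lies in $X$ if and only if the $P_\alpha$-orbit of $\Ad(g^{-1})s$ lies in $H$, that is, if and only if $\Ad(g^{-1})s\in H_\alpha$. So $D=\cB(M_\alpha,s)$, which is cut out of $X$ by a section of $\underline{H/H_\alpha}=\cL(\theta-\alpha)$. Since $\theta$ has height at least $3$, we have $\Delta\subset M_\alpha$. By Theorem~\ref{t.dps}, the scheme $\cB(M_\alpha,s)$ is a smooth connected divisor of $X$.

(2) On each fiber of $\pi_\alpha$ outside $D$, the section $f_s$ is a nonzero linear form. Its zero scheme over $\cP_\alpha-\pi_\alpha(D)$ is therefore a section of the $\PP^1$-bundle.

(3) Since $\beta\in\Delta_0$, the variety $X$ is a union of $\beta$-lines and contains every $\beta$-line that meets $D$. On a $\beta$-line in $X$, the bundle $\cO_X(D)$ has degree $\langle\theta-\alpha,\beta^\vee\rangle=-\langle\alpha,\beta^\vee\rangle>0$. So each such line meets $D$.
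\end{proof}

The next lemma is a special case of results of Ghosh and Saha~\cite{GS}; for the Picard group in type $A$, see also~\cite{AMS}. It follows at once from Lemma~\ref{l.D}.

\begin{lemma}\label{l.nef}
Restriction $\Pic\cB\to\Pic X$ is an isomorphism, and $\cL(\lambda)|_X$ is nef if and only if $\lambda$ is dominant.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.D}(1) and (2), the group $\Pic X$ is generated by $\cO_X(D)$ and $\pi_\alpha^*\Pic\cP_\alpha$, and these come from $\cB$. Next, $X$ contains a $\gamma$-line for every $\gamma\in\Delta_0\sqcup\Delta_1$. So $\cL(\lambda)|_X$ determines all the integers $\langle\lambda,\gamma^\vee\rangle$, and they are nonnegative if it is nef. Conversely, dominant weights give globally generated bundles.
\end{proof}

\subsection{Extension of isomorphisms}

\begin{proof}[Proof of Theorem~\ref{t.iso}]
Since $H$ is the only $B$-stable hyperplane in $\fg$, every $\sigma\in\Aut G$ maps $X(s)$ onto $X(\sigma(s))$. By \eqref{e.sections}, this is $X(s')$ if and only if $\sigma(s)\in\bk^\times s'$. It remains to show that an isomorphism $\varphi\colon X(s)\to X(s')$ is the restriction of exactly one element of $\Aut G$.

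We first descend $\varphi$. By Lemma~\ref{l.nef}, the nef line bundles on either variety form a free commutative monoid on the $\cL(\omega_\gamma)$. So $\varphi^*$ permutes these generators and preserves their product $\cL(\rho)$. Fix $\alpha\in\Delta_1$. Then there is $\alpha'\in\Delta$ such that
\begin{equation}\label{e.pull}
\varphi^*\cL(\rho-\omega_{\alpha'})\cong\cL(\rho-\omega_\alpha)|_{X(s)}.
\end{equation}
The irreducible curves on which $\cL(\rho-\omega_\gamma)$ has degree $0$ are the $\gamma$-lines. Thus $\varphi$ matches the $\alpha$-lines in $X(s)$ with the $\alpha'$-lines in $X(s')$. The former do not cover $X(s)$, so the latter do not cover $X(s')$, and $\alpha'\in\Delta_1$.

By Lemma~\ref{l.D}(2), the map $X(s)\to\cP_\alpha$ is a birational morphism of smooth projective varieties. It therefore identifies $\cP_\alpha$ with $\Proj$ of the section ring of $\cL(\rho-\omega_\alpha)|_{X(s)}$. The same holds for $X(s')\to\cP_{\alpha'}$, so \eqref{e.pull} yields an isomorphism
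\[
\psi\colon\cP_\alpha\lra\cP_{\alpha'}\qquad\text{with}\qquad\psi\circ\pi_\alpha=\pi_{\alpha'}\circ\varphi\ \text{ on }X(s).
\]

As $r\geq3$, neither $P_\alpha$ nor $P_{\alpha'}$ is maximal. By Theorem~\ref{t.dem}, the formula $\sigma(g)=\psi g\psi^{-1}$ defines an automorphism $\sigma$ of $G$. If a point $Q\in\cP_\alpha$ is identified with its stabilizer, then $\psi(Q)$ has stabilizer $\sigma(Q)$. So $\psi$ is the map on parabolic subgroups induced by $\sigma$, and $\psi\circ\pi_\alpha=\pi_{\alpha'}\circ\sigma$ on $\cB$.

Replace $\varphi$ by $\sigma^{-1}\circ\varphi$ and $s'$ by $\sigma^{-1}(s')$. Then $\pi_\alpha\circ\varphi=\pi_\alpha$, and we must show that $\varphi$ is the identity. The maps $\varphi$ and $\varphi^{-1}$ send each $\alpha$-line in their domains onto itself, so $D_\alpha(s)=D_\alpha(s')$. Lemma~\ref{l.D}(3) gives $X(s)=X(s')$. By Lemma~\ref{l.D}(2), $\varphi$ is the identity on a dense open set, hence everywhere.

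For uniqueness, suppose that $\sigma\in\Aut G$ fixes $X(s)$ pointwise. It fixes an $\alpha$-line, so it preserves the conjugacy class $\cP_\alpha$ and commutes with $\pi_\alpha$. It then acts trivially on $\pi_\alpha(X(s))=\cP_\alpha$. Thus $g$ and $\sigma(g)$ act alike on $\cP_\alpha$ for all $g\in G$, and $\sigma$ is the identity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.A}]
We have $\Aut\PGL_n=\PGL_n\rtimes\langle\iota\rangle$ and $\fg=\End(\bk^n)/\bk$. The involution $\iota$ sends $s$ to $-s^t=-s$, so it preserves the line $\bk s\subset\fg$. Both assertions now follow from Theorem~\ref{t.iso}.
\end{proof}

\section{The parabolic case}\label{s.Y}

In this section we prove Theorem~\ref{t.Y}, treating type $A$ separately.

\subsection{Types other than \texorpdfstring{$A$}{A}}

\begin{proof}[Proof of Theorem~\ref{t.Y} outside type $A$]
In type $C_r$, the variety $Y$ is a smooth quadric in $\cP=\PP^{2r-1}$. Its tangent bundle has no higher cohomology, and its vector fields form $\mathfrak{so}_{2r}$, of dimension $r(2r-1)$.

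In the remaining types, $\theta=\omega_\alpha$ for a simple root $\alpha$, and $P$ is not among the exceptions of Theorem~\ref{t.dem}. The cohomology computation and the Kodaira--Spencer argument of Subsection~\ref{ss.normal} therefore apply to $Y\subset\cP$, once we know that $T\cP\otimes\cO(-Y)$ is acyclic. Its pullback to $\cB$ has the same cohomology, and is the middle term of
\[
0\lra\underline{H_\alpha/\fp}(-\theta)\lra\underline{\fg/\fp}(-\theta)\lra\underline{\fg/H_\alpha}(-\theta)\lra0.
\]
Here $\fp$ is the Lie algebra of $P$, and $H_\alpha$ is the $P_\alpha$-module of Subsection~\ref{ss.lines}. Its construction used only $\langle\theta,\alpha^\vee\rangle=1$, so it is available in type $G_2$ too.

The right term is a pullback from $\cP_\alpha$, twisted by a line bundle of degree $-1$ on the $\alpha$-lines. So it is acyclic. The weights of $H_\alpha/\fp$ are the roots $\beta\neq\theta,\theta-\alpha$ with $(\theta,\beta)>0$. For such $\beta$, the difference $\theta-\beta$ is a positive root other than $\alpha$, and $(\theta,\theta-\beta)>0$. Hence $\theta-\beta$ is not simple. By \eqref{e.root} and Lemma~\ref{l.short}, the left term is acyclic as well.
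\end{proof}

\subsection{Type \texorpdfstring{$A$}{A}}
Let $n=r+1\geq4$, and let $Z\cong\PP^{n-1}\times\PP^{n-1}$ parametrize pairs $(F_1,F_{n-1})$ consisting of a line and a hyperplane in $\bk^n$. A matrix $A\in\End(\bk^n)=\coh^0(Z,\cO(1,1))$ vanishes where $AF_1\subset F_{n-1}$. Thus $Y\subset Z$ is the complete intersection defined by the pencil $\Lambda_s:=\bk+\bk s$.

The bundles $\cO(-1)$ and $\cO(-2)$ on $\PP^{n-1}$ are acyclic. By the Koszul resolution of $\cO_Y$ and the K\"unneth formula, restriction to $Y$ preserves the cohomology of $TZ$, $\cO(1,0)$ and $\cO(0,1)$. For the same reason, the cohomology of $\cO_Y(1,1)$ is $\End(\bk^n)/\Lambda_s$, in degree $0$. Note also that $1,s,s^2$ are linearly independent. In part (2) we follow the pencil argument of \cite[Section~3]{BEHLLMS}, which is already short.

\begin{proof}[Proof of Theorem~\ref{t.Y} in type $A$]
(1) By the normal sequence of $Y\subset Z$, the cohomology of $TY$ is that of the two-term complex
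\[
\pgl_n\oplus\pgl_n\lra\bigl(\End(\bk^n)/\Lambda_s\bigr)^{\oplus2},\qquad(x,y)\mapsto(x-y,\ sx-ys).
\]
Take $s$ diagonal. A pair lies in the kernel if and only if $y=x+cs$ modulo scalars, for some $c\in\bk$, and $[s,x]-cs^2\in\Lambda_s$. Since $[s,x]$ has zero diagonal, this means that $[s,x]=0$ and $c=0$. So the kernel has dimension $r$. The source has dimension $2$ more than the target, so the cokernel has dimension $r-2$. The first component of the map is surjective, so the second summand of the target surjects onto the cokernel. That summand records the variation of $s$, so the Kodaira--Spencer map is surjective.

(2) By the Grothendieck--Lefschetz theorem~\cite[Chapter~IV]{Har}, passing to a smooth ample divisor in a smooth projective variety of dimension at least $4$ does not change the Picard group. Applying this twice gives $\Pic Y=\Pic Z$. Both projections of $Y$ are surjective with positive-dimensional fibers, so $\cO_Y(1,0)$ and $\cO_Y(0,1)$ freely generate the monoid of nef line bundles. An isomorphism $Y(s')\to Y(s)$ thus preserves or exchanges them, and $\iota\in\Aut Y(s)$ exchanges them. An isomorphism that preserves them is, through its action on their sections, the restriction of a unique $(g_1,g_2)\in\PGL_n\times\PGL_n$.

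Such a pair maps $Y(s')$ onto $Y(s)$ if and only if $g_2\Lambda_{s'}g_1^{-1}=\Lambda_s$. This says that $g_2g_1^{-1}=cs+d$ and $g_2s'g_1^{-1}=as+b$ with $ad-bc\neq0$, or equivalently that
\[
g_1=(cs+d)^{-1}g_2\qquad\text{and}\qquad g_2s'g_2^{-1}=(as+b)(cs+d)^{-1}.
\]
The first assertion follows. For $s'=s$, the homomorphism $(g_1,g_2)\mapsto g_2$ maps the group of such pairs onto $K(s)/\mathbb G_m$. If $g_2=1$, then $s(cs+d)=as+b$, so $c=0$ and $g_1$ is scalar. The homomorphism is therefore injective, which proves the second assertion.
\end{proof}

\end{document}
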